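\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Mean Values of Short $k$-Free Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the expected asymptotic formula for the variance of the $k$-free integers in intervals of length $H$ near $X$ when $X^\epsilon\le H\le X^{1-1/k-\epsilon}$. For squarefree integers we reach $H\le X^{15/26-\epsilon}$, improving on the exponent $6/11$ of Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers. Any zero-free half-plane for $\zeta(s)$ extends the range to $X^{k/(k+1)-\epsilon}$ for all large $k$. We also find the distribution of large values of the $k$-free exponential sum over an interval of length $K$. It follows that its critical moment, whose order was unknown even for the complete sum, is asymptotic to $C_kK^{1/k}\log K$.
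\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$, write $\mu_k$ for the characteristic function of the $k$-free integers, and put
\[S_k(\alpha;K)=\sum_{N-K<n\le N}\mu_k(n)e(n\alpha),\qquad e(\alpha)=e^{2\pi i\alpha}.\]
This sum can be averaged over the position of the interval or over $\alpha$. We obtain asymptotic formulae for both kinds of average.

At $\alpha=0$ the first average leads to the variance
\[\cV_k(X,H)=\frac1X\int_X^{2X}\bigg|\sum_{x<n\le x+H}\mu_k(n)-\frac H{\zeta(k)}\bigg|^2\d x.\]
Throughout the range $X^\epsilon\le H\le X^{1-\epsilon}$ one expects that
\begin{equation}\label{var}
\cV_k(X,H)\sim B_kH^{1/k}\qquad(X\to\infty),
\end{equation}
where
\[B_k=\frac{2\zeta(2-1/k)}{\pi^2}\prod_p\Big(1-\frac1p\Big)\Big(1+\frac1p-\frac2{p^k}\Big)\int_0^\infty\sin^2(\pi t^{-k})\d t.\]
For $k=2$, Hall \cite{Hall} proved \eqref{var} when $H\le X^{2/9-\epsilon}$. Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers \cite{GMRR} reached $X^{6/11-\epsilon}$, and $X^{2/3-\epsilon}$ under the Lindel\"of hypothesis. They also showed that an essentially sharp upper bound in the full range is equivalent to the Riemann hypothesis. For $k\ge3$ see Avdeeva \cite{Avd} and Gorodetsky, Mangerel and Rodgers \cite{GMR}. The ranges known to us for these $k$ do not pass $X^{1/2}$.

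\begin{theorem}\label{var-thm}
Put $\vartheta_2=\frac{15}{26}$, and $\vartheta_k=1-\frac1k$ for $k\ge3$. For each $\epsilon>0$, the formula \eqref{var} holds uniformly for $X^\epsilon\le H\le X^{\vartheta_k-\epsilon}$.
\end{theorem}

Thus the range tends to the full conjectured range as $k$ grows. For $k=2$ the argument, like that of \cite{GMRR}, needs a pointwise bound for $\zeta(\frac12+it)$. Weyl's bound could not take it past $4/7$, and Bourgain's bound \cite{Bou} could not take it past $29/50=0.58$. Our exponent is $15/26=0.5769\ldots$.

The analogue for general $k$ of the conditional exponent $2/3$ is $k/(k+1)$. Beyond it, the Dirichlet polynomial of length $H^{1/k}$ that produces the main term is longer than its range of integration $X/H$. For large $k$ we reach this exponent without the Lindel\"of hypothesis.

\begin{theorem}\label{cond-thm}
Let $k\ge6$, and suppose that $\zeta(s)\ne0$ for $\Re s>1-3/k$. Then \eqref{var} holds uniformly for $X^\epsilon\le H\le X^{k/(k+1)-\epsilon}$.
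\end{theorem}

We understand that the zero-free half-plane $\Re s>7/8$ was announced by OpenAI in 2026. Granting it, the hypothesis holds for every $k\ge24$. None of our proofs uses that announcement.

Both theorems rest on an estimate for the middle part of the identity $\mu_k(n)=\sum_{d^k\mid n}\mu(d)$. Write $\|f\|^2=X^{-1}\int_X^{2X}|f(x)|^2\d x$ and
\[E_{z,y}(x)=\sum_{z<d\le y}\mu(d)\Big(\#\{m:x<md^k\le x+H\}-\frac H{d^k}\Big).\]

\begin{lemma}\label{middle}
Assume the hypotheses of Theorem \ref{var-thm} or of Theorem \ref{cond-thm}. For each $\eta>0$ there is $\eta'>0$ such that
\[\|E_{D,2D}\|^2\ll H^{1/k}X^{-\eta'}\qquad\big(H^{1/k}X^\eta\le D\le(3X)^{1/k}\big).\]
\end{lemma}

We follow \cite{GMRR} in treating small divisors by a Diophantine count and large ones by Dirichlet polynomials. The gain comes from retaining the size of the cofactor $m$. This replaces the zeta function by a polynomial of known length, and we can then apply high moments and the large values estimate of Guth and Maynard \cite{GM} to that factor as well.

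We turn to the average over $\alpha$. Following Br\"udern et al.\ \cite{BGPVW}, Balog and Ruzsa \cite{BR} and Keil \cite{Keil} found the order of $\int_0^1|S_k(\alpha;N)|^s\d\alpha$ for every $s\ne1+1/k$. Sun \cite{Sun} and Doyle \cite{Doy} treated short intervals. At the critical exponent Keil obtained bounds differing by a factor $\log N$, and Doyle proved
\[K^{1/k}\log K\ll\int_0^1|S_k(\alpha;K)|^{1+1/k}\d\alpha\ll K^{1/k}(\log K)^{2-1/k}.\]
The lower bound has been expected to be sharp, as it is in function fields \cite{Doy2}.

Let $c_n(y)$ be the sum of $\mu(d)$ over $d>y$ with $d^k\mid n$. Call $\Delta\ge0$ \emph{admissible} if, for every $\epsilon>0$,
\begin{equation}\label{adm}
\sum_{N-K<n\le N}|c_n(y)|^2\ll Ky^{1-k}+N^\epsilon K^{1/k}+N^{\Delta+\epsilon}\qquad(y\ge1,\ 1\le K\le N).
\end{equation}
The value $1/k$ is admissible by \cite{BR}, and \cite[Lemma 1.2]{Doy} gives an admissible value below $1/(k+1)$. Set $\sigma(t)=\sin(\pi t)/(\pi t)$ and
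\[A_k=\prod_p\Big(1-\frac1p\Big)\Big(1+\frac1{(p^k-1)^{1/k}}\Big),\qquad
C_k=\frac{A_k}{(k+1)\zeta(k)^{1+1/k}}\int_{-\infty}^\infty|\sigma(t)|^{1+1/k}\d t.\]

\begin{theorem}\label{crit-thm}
Let $\Delta$ be admissible, and let $N^{(k+1)\Delta/2+\epsilon}\le K\le N$. As $N\to\infty$,
\[\int_0^1|S_k(\alpha;K)|^{1+1/k}\d\alpha\sim C_kK^{1/k}\log K.\]
\end{theorem}

In particular this covers $N^{1/2}\le K\le N$. We deduce it from a distribution law, which also implies the known orders of all the other positive moments.

\begin{theorem}\label{dist-thm}
Under the same hypotheses, put $\lambda(V)=\meas\{\alpha\in[0,1]:|S_k(\alpha;K)|>V\}$. Then $\lambda(V)\ll K^{1/k}V^{-1-1/k}$ for all $V>0$. If $V/K^{1/(k+1)}\to\infty$ and $V/K\to0$, then
\[\lambda(V)\sim C_kK^{1/k}V^{-1-1/k}.\]
\end{theorem}

\begin{remark}
We fall short of \eqref{var} in its full range for any fixed $k$. We also obtain no asymptotic formula for a fixed moment below $1+1/k$, and we do not shorten the intervals treated in \cite{Doy}.
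\end{remark}

Standard tools are collected in \S2. Theorems \ref{crit-thm} and \ref{dist-thm} are proved in \S3. In \S4 we evaluate the contribution of small divisors to the variance and deduce Theorems \ref{var-thm} and \ref{cond-thm} from Lemma \ref{middle}, which is proved in \S5.

Implied constants may depend on $k$ and on fixed parameters such as $\epsilon$ and $\eta$. We may take $\epsilon\le1/100$. The notation $f\lesssim g$ means that $f\ll_\kappa X^\kappa g$ for every $\kappa>0$. The letter $p$ denotes a prime, and $r$ a squarefree positive integer.

\section{Tools and Preliminary Lemmata}

\begin{lemma}\label{LV}
Let $U\ge1$, $D\ge1/4$, $|a_n|\le1$ and $A(t)=D^{-1}\sum_{D<n\le4D}a_nn^{it}$. On any interval of length $O(U)$ we have $\int|A|^2\ll1+U/D$, and the set on which $|A(t)|\ge V$ has measure
\[\ll_\kappa(DU)^\kappa\big(V^{-2}+V^{-4}D^{-2/5}+UV^{-4}D^{-8/5}\big).\]
\end{lemma}
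\begin{proof}
These are \cite[Theorem 9.1]{IK} and \cite[Theorem 1.1]{GM}, respectively.
\end{proof}

\begin{lemma}\label{short}
Let $L,U\ge1$ and $P(t)=\sum_{h\le L}h^{-1/2+it}$. If $\cT$ has measure $R$ and lies in an interval of length $O(U)$, then for each fixed positive integer $j$,
\[\int_\cT|P|^{2j}\ll_\kappa L^\kappa(U+L^j),\qquad
\int_\cT|P|^2\ll_\kappa(LU)^\kappa\big(R^{1/2}L+R^{3/4}(L^{4/5}+U^{1/4}L^{1/5})\big).\]
\end{lemma}
\begin{proof}
The first bound is the mean value theorem for $P^j$. For the second, let $P_1$ be a dyadic piece of $P$. Lemma \ref{LV}, applied to $P_1^2$, shows that the subset of $\cT$ on which $|P_1|^2\ge W$ has measure
\[\ll(LU)^\kappa\min\big\{R,\ L^2W^{-2}+(L^{16/5}+UL^{4/5})W^{-4}\big\}.\]
Now integrate over $W>0$.
\end{proof}

\begin{lemma}\label{zeta}
For $U\ge1$ and $|t|\le U$,
\[\zeta(\tfrac12+it)\ll_\kappa U^{13/84+\kappa},\qquad\int_{-U}^U|\zeta(\tfrac12+iv)|^4\d v\ll_\kappa U^{1+\kappa}.\]
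If $\theta\ge\frac12$ and $\zeta(s)\neq0$ for $\Re s>\theta$, then $\sum_{d\le D}\mu(d)d^{-it}\ll_\kappa D^\theta(DU)^\kappa$.
\end{lemma}
\begin{proof}
See \cite{Bou} and \cite[Chapter VII]{Tit} for the first two bounds. The third follows from Perron's formula, as in \cite[\S\S14.2, 14.25]{Tit}.
\end{proof}

Put $F(\beta)=\sum_{N-K<n\le N}e(n\beta)$.

\begin{lemma}\label{weak}
For every finite complex measure $\nu$ on $\mathbb R/\mathbb Z$, we have $\meas\{|F*\nu|>V\}\ll\|\nu\|/V$, with an absolute constant.
\end{lemma}
\begin{proof}
Convolution with $F$ is a difference of two modulated Riesz projections, so this is Kolmogorov's weak type inequality \cite[Chapter IV]{Zyg}.
\end{proof}

Let $\Xi_r$ consist of the $\xi\in\mathbb Q/\mathbb Z$ whose denominator divides $r^k$ and is divisible by $r$. It has $J(r)=\prod_{p\mid r}(p^k-1)\asymp r^k$ elements. Detecting the condition $d^k\mid n$ by additive characters gives
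\begin{equation}\label{expand}
\sum_{\substack{d\le y\\d^k\mid n}}\mu(d)=\sum_{r\le y}g_y(r)\sum_{\xi\in\Xi_r}e(-n\xi),\qquad g_y(r)=\sum_{\substack{d\le y\\r\mid d}}\frac{\mu(d)}{d^k}.
\end{equation}
With $g(r)=\mu(r)/(\zeta(k)J(r))$, we have
\begin{equation}\label{g}
g_y(r)\ll r^{-k},\qquad g_y(r)-g(r)\ll\min\{r^{-k},\,r^{-1}y^{1-k}\}.
\end{equation}

\begin{lemma}\label{Psi}
The function $\Psi(x)=\sum_{J(r)<x}J(r)$ is $O(x^{1+1/k})$ for $x>0$, and is asymptotic to $A_kx^{1+1/k}/(k+1)$ as $x\to\infty$.
\end{lemma}
\begin{proof}
The series $\sum_rJ(r)^{-s/k}$ is $\zeta(s)$ times an Euler product that converges absolutely for $\Re s>\frac12$ and equals $A_k$ at $s=1$. The Wiener--Ikehara theorem gives $\#\{r:J(r)<x\}\sim A_kx^{1/k}$. Apply partial summation.
\end{proof}

\section{Large Values and the Critical Moment}

\begin{proof}[Proof of Theorem \ref{dist-thm}]
Put $D=(K/V)^{1/k}$ and $\Lambda=K^{1/k}V^{-1-1/k}$. Then
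\[\Lambda=D^{k+1}/K=D/V=KD^{1-k}/V^2,\qquad K^{2/(k+1)}/V^2=\Lambda^{2k/(k+1)}.\]
By \eqref{expand},
\[S_k(\alpha;K)=\sum_{r\le y}g_y(r)G_r(\alpha)+R_y(\alpha),\]
where $G_r(\alpha)=\sum_{\xi\in\Xi_r}F(\alpha-\xi)$ and $R_y(\alpha)=\sum_{N-K<n\le N}c_n(y)e(n\alpha)$. For $\eta>0$, Lemma \ref{weak} gives
\begin{equation}\label{low}
\meas\Big\{\Big|\sum_{r\le z}g_y(r)G_r\Big|>\eta V\Big\}\ll\frac z{\eta V}.
\end{equation}
Our hypothesis on $K$ makes the last two terms in \eqref{adm} $O(K^{2/(k+1)})$. Parseval's identity therefore gives
\begin{equation}\label{high}
\meas\{|R_y|>\eta V\}\ll\eta^{-2}\big((D/y)^{k-1}\Lambda+\Lambda^{2k/(k+1)}\big).
\end{equation}
The bound $\lambda(V)\ll\Lambda$ is trivial if $\Lambda>1$ or $D<1$. Otherwise it follows on taking $y=z=D$.

Now suppose that $D\to\infty$ and $\Lambda\to0$. Fix a small $\delta>0$, and take $z=\delta D$, $y=D/\delta$ and $\eta=\delta^{1/4}$. The sets in \eqref{low} and \eqref{high} have measure $O(\delta^{1/2}\Lambda)+o(\Lambda)$. It remains to study
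\[T(\alpha)=\sum_{z<r\le y}g_y(r)G_r(\alpha)=\sum_{N-K<n\le N}b_ne(n\alpha),\qquad b_n=\sum_{z<r\le y}g_y(r)\sum_{\xi\in\Xi_r}e(-n\xi).\]

The inner sum defining $b_n$ equals $\sum_{t\mid r,\,t^k\mid n}\mu(r/t)t^k$. Hence $b_n$ is a linear combination of indicators of the conditions $t^k\mid n$, with coefficients of total size $O(y)$. Its mean square over a period is $\sum_{z<r\le y}J(r)g_y(r)^2\ll z^{1-k}$. On any interval of length $Q$, therefore,
\begin{equation}\label{bn}
\sum_n|b_n|^2\ll_\delta QD^{1-k}+D^2.
\end{equation}

Choose a smooth $\phi$ with $1_{[-1,1]}\le\phi\le1_{[-2,2]}$, and let $W$ be a constant that is large in terms of $\delta$. Put $F^*(\beta)=F(\beta)\phi(K\beta/W)$ for $|\beta|\le\frac12$, extended periodically. Define $T^*$ by using $F^*$ in place of $F$. The $n$th Fourier coefficient of $F-F^*$ is $O((1+W\rho_n/K)^{-2})$, where $\rho_n$ is the distance from $n$ to $\{N-K,N\}$. By \eqref{bn},
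\[\int_0^1|T-T^*|^2\ll_\delta KD^{1-k}/W+D^2.\]
Thus $|T-T^*|\le\eta V$ outside a set of measure at most $\delta\Lambda+o(\Lambda)$.

The term of $T^*$ belonging to $\xi$ is supported on an arc of radius $2W/K$ about $\xi$. A difference $a/r^k-a'/r'^k$ is a multiple of $[r,r']^{-k}$, and each multiple modulo $1$ occurs $(r,r')^k$ times. There are consequently at most $8W(rr')^k/K$ such differences that are non-zero and within $4W/K$ of an integer. Summing over $r,r'\le y$, we find that the arcs which meet another arc have total length $O_{\delta,W}(\Lambda^2)$. For fixed $v\in[\frac12,2]$, it follows that
\begin{equation}\label{iso}
\meas\{|T^*|>vV\}=\sum_{z<r\le y}J(r)\meas\{\beta:|g_y(r)F^*(\beta)|>vV\}+o(\Lambda).
\end{equation}

Since $W$ is large, the sets on the right lie in $|\beta|<W/K$. There $|F^*(\beta)|=(1+o(1))K|\sigma(K\beta)|$. When $r>D/\sqrt\delta$ these sets are empty, and they remain so with $g$ in place of $g_y$. For the other $r$, \eqref{g} gives $g_y(r)=(1+O(\sqrt\delta))g(r)$. Finally,
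\[\sum_{r\le z}J(r)\meas\{\beta\in\mathbb R:K|g(r)\sigma(K\beta)|>V/4\}\ll\sum_{r\le z}\frac{D^k}K\le\delta\Lambda,\]
so these $r$ may be restored. Up to $O(\delta\Lambda)+o(\Lambda)$, the right side of \eqref{iso} thus lies between two expressions of the form
\[\frac1K\int_{-\infty}^\infty\Psi\Big(\frac{D^k|\sigma(t)|}{\zeta(k)v'}\Big)\d t,\qquad v'=v+O(\sqrt\delta).\]
By Lemma \ref{Psi} and dominated convergence, such an expression is asymptotic to $C_k(v')^{-1-1/k}\Lambda$. Taking $v=1\pm3\eta$, we obtain $\lambda(V)=(C_k+O(\delta^{1/4})+o(1))\Lambda$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit-thm}]
The moment equals $(1+1/k)\int_0^KV^{1/k}\lambda(V)\d V$. Fix a large $\omega$. The ranges $V\le\omega K^{1/(k+1)}$ and $V\ge K/\omega$ contribute $O_\omega(K^{1/k})$, by the bound $\lambda(V)\ll\min\{1,\Lambda\}$. Between them, $\lambda(V)/(C_k\Lambda)$ is uniformly as close to $1$ as we please once $\omega$ and $N$ are large. The variable $\log V$ runs over an interval of length $\frac k{k+1}\log K+O_\omega(1)$, and the theorem follows.
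\end{proof}

\section{Small Divisors and the Variance}

For a real function $f$ on the squarefree integers, set
\[\cD(f)=\sum_rf(r)^2\sum_{\substack{\xi\in\mathbb Q\setminus\{0\}\\\xi\bmod1\,\in\,\Xi_r}}\Big(\frac{\sin\pi H\xi}{\pi\xi}\Big)^2.\]
The inner sum is $O(Hr^k)$, so \eqref{g} gives
\begin{equation}\label{tail}
\cD(g-g_y)\ll Hy^{1-k}\qquad(y\ge1).
\end{equation}

\begin{lemma}\label{diag}
As $H\to\infty$, we have $\cD(g)\sim B_kH^{1/k}$.
\end{lemma}
\begin{proof}
Write $\xi=\pm a/r^k$, where $a\ge1$ and $p^k\nmid a$ for each $p\mid r$. Then
\[\cD(g)=\frac2{\pi^2\zeta(k)^2}\sum_{a\ge1}\frac1{a^2}\sum_rf_a(r)\sin^2\Big(\frac{\pi Ha}{r^k}\Big),\qquad f_a(r)=\prod_{p\mid r}\frac{1_{p^k\nmid a}}{(1-p^{-k})^2}.\]
Extended by zero to the other positive integers, $f_a$ is uniformly bounded and has mean value
\[m(a)=\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{1_{p^k\nmid a}}{p(1-p^{-k})^2}\Big).\]
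The sum over $r$ is $O((Ha)^{1/k})$. For fixed $a$ it is asymptotic to $m(a)(Ha)^{1/k}\int_0^\infty\sin^2(\pi t^{-k})\d t$. Dominated convergence completes the proof, since comparison of Euler factors gives
\[\frac1{\zeta(k)^2}\sum_{a\ge1}\frac{m(a)}{a^{2-1/k}}=\zeta(2-1/k)\prod_p\Big(1-\frac1p\Big)\Big(1+\frac1p-\frac2{p^k}\Big).\qedhere\]
\end{proof}

The next lemma is a version for general $k$ of \cite[Proposition 1]{GMRR}.

\begin{lemma}\label{small}
Let $0\le z<y\le X^{1/k}$. Put $\rho=\min\{1,H/z^k\}$, with $\rho=1$ if $z=0$. Then
\[\big|\|E_{z,y}\|^2-\cD(g_y-g_z)\big|\lesssim y^2X^{-1/k}+\rho y^{k+2}/X.\]
\end{lemma}
\begin{proof}
We have the Fourier expansion
\[\#\{m:x<md^k\le x+H\}-\frac H{d^k}=\sum_{h\ne0}\frac{e(hH/d^k)-1}{2\pi ih}\,e\Big(\frac{hx}{d^k}\Big).\]
For $d>z$, its coefficients are $O(w(h))$, where $w(h)=\min\{1/|h|,\rho\}$. Since the period $d^k$ is at most $X$, truncation at $|h|\le X^{10}$ causes a negligible error in mean square. On expanding $\|E_{z,y}\|^2$, the pairs of equal frequencies give $\cD(g_y-g_z)$, again with negligible error. The other pairs contribute
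\begin{equation}\label{off}
\ll\sum_{0<|h_1|\le|h_2|\le X^{10}}w(h_1)w(h_2)\sum_{\substack{d_1,d_2\le y\\\Theta\ne0}}\min\Big\{1,\frac{y^k}{X\Theta}\Big\},\qquad\Theta=\Big|h_1\frac{d_2^k}{d_1^k}-h_2\Big|.
\end{equation}

We claim that the number of pairs $(d_1,d_2)$ with $0<\Theta\le\delta$ is $O(y\delta^{1/k}+y^2\delta/|h_2|)$. This is trivial if $\delta>|h_2|/2$. Otherwise $d_1/d_2$ is bounded and lies in an interval of length $O(\delta/|h_2|)$. If $d_1/d_2=a/q$ in lowest terms, then
\[1\le|h_1q^k-h_2a^k|\le\delta a^k\ll\delta q^k.\]
There are $O(1+Q^2\delta/|h_2|)$ fractions in the interval with $Q\le q<2Q$, and each comes from at most $y/Q$ pairs. Summing over dyadic $Q$ with $\delta^{-1/k}\ll Q\le y$ proves the claim.

A dyadic decomposition in $\delta\ge y^k/X$ now shows that the inner sum in \eqref{off} is
\[\lesssim y^2X^{-1/k}+\frac{y^{k+2}}{X|h_2|}.\]
The lemma follows from $\sum_hw(h)\lesssim1$ and $\sum_hw(h)/|h|\lesssim\rho$, where $0<|h|\le X^{10}$.
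\end{proof}

\begin{proof}[Proof of Theorems \ref{var-thm} and \ref{cond-thm}]
In both theorems $H\le X^{k/(k+1)-\epsilon}$. Take $y=H^{1/k}X^\eta$ with $\eta$ sufficiently small. The error in Lemma \ref{small} is then $o(H^{1/k})$. By \eqref{tail} and Lemma \ref{diag},
\[\|E_{0,y}\|^2\sim B_kH^{1/k}.\]
Lemma \ref{middle} shows that the $O(\log X)$ blocks $E_{D,2D}$ with $D=2^jy\le(3X)^{1/k}$ have total norm $o(H^{1/(2k)})$. The remaining $d$ satisfy $d^k>3X$, so they contribute $O(HX^{1/k-1})$ pointwise. This is also $o(H^{1/(2k)})$, because $k/(k+1)\le(2k-2)/(2k-1)$. Since $\cV_k(X,H)=\|E_{0,\infty}\|^2$, the triangle inequality gives \eqref{var}.
\end{proof}

\section{The Middle Part}

Let $D$ be as in Lemma \ref{middle}, and put $\Omega=X/D^k\ge1/3$. Fix a smooth function $w$, compactly supported in $(0,\infty)$ and equal to $1$ on $[2^{-k},3]$. Define
\[M(t)=\frac1D\sum_{D<d\le2D}\mu(d)d^{-ikt},\qquad
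Z(t)=\Omega^{-1/2}\Big(\sum_mw\Big(\frac m\Omega\Big)m^{-it}-\int_0^\infty w\Big(\frac u\Omega\Big)u^{-it}\d u\Big),\]
and let $I(U)=\int_{-U}^U|M(t)Z(t)|^2\d t$. We begin with the properties of $Z$.

\begin{lemma}\label{Z}
Let $1\le U\le X^2$, and suppose that $L=U/\Omega\ge1$. For $|t|\le U$ and each fixed positive integer $j$,
\begin{equation}\label{Zmom}
|Z(t)|^2\lesssim U^{13/42},\qquad\int_{-U}^U|Z|^4\lesssim U,\qquad\int_{-U}^U|Z|^{2j}\lesssim U+L^j.
\end{equation}
If $\cT\subseteq[-U,U]$ has measure $R$, then
\begin{equation}\label{Zset}
\int_\cT|Z|^2\lesssim R^{1/2}L+R^{3/4}(L^{4/5}+U^{1/4}L^{1/5}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\widetilde w$ be the Mellin transform of $w$, which decays rapidly on vertical lines. The integral in the definition of $Z$ cancels the residue at the pole of $\zeta$, so
\begin{equation}\label{mellin}
Z(t)=\frac{\Omega^{-1/2}}{2\pi i}\int_{(1/2)}\zeta(s+it)\widetilde w(s)\Omega^s\d s.
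\end{equation}
The first two bounds in \eqref{Zmom} follow from Lemma \ref{zeta}.

Next move the contour to $\Re s=-A$, apply the functional equation, and expand $\zeta(1-s-it)$ as a series in $h$. The terms with $h>LX^\kappa$ contribute $O(U^{1/2}X^{-A\kappa})$, which is negligible for large $A$. For the other terms move back to $\Re s=\frac12$. We obtain
\[|Z(t)|\ll\int_{-\infty}^\infty\Big|\sum_{h\le LX^\kappa}h^{-1/2+i(t+v)}\Big|\,|\widetilde w(\tfrac12+iv)|\d v+X^{-10}.\]
The remaining assertions follow from H\"older's inequality and Lemma \ref{short}.
\end{proof}

\begin{lemma}\label{red}
With $U$ running over the numbers $2^jX/H\le X^2$, $j\ge0$, we have
\[\|E_{D,2D}\|^2\ll1+\sum_UXD^{2-k}U^{-2}I(U).\]
\end{lemma}
\begin{proof}
Weight the difference of counting measure and Lebesgue measure by $w(m/\Omega)$, and take its image under $m\mapsto md^k$. Let $\nu$ be the sum of these images over $D<d\le2D$, with coefficients $\mu(d)$. Put $G(x)=\nu((0,x])$. Then
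\[E_{D,2D}(x)=G(x+H)-G(x)\quad(X\le x\le2X),\qquad\int u^{-it}\d\nu(u)=(XD^{2-k})^{1/2}M(t)Z(t).\]
As in Saffari and Vaughan \cite{SV}, compare both $G(x)$ and $G(x+H)$ with $G(x+u)$, and average over $2H\le u\le3H$. This gives
\[\|E_{D,2D}\|^2\ll\sup_{\theta\asymp H/X}\int_0^\infty|G((1+\theta)x)-G(x)|^2\frac{\d x}x.\]
By Plancherel's theorem, the right side is
\[\ll XD^{2-k}\int_{-\infty}^\infty|M(t)Z(t)|^2\min\{H/X,1/|t|\}^2\d t.\]
Divide the range dyadically. Since $M\ll1$, the part with $|t|\gg X^2$ is $O(1)$ by \eqref{mellin} and Lemma \ref{zeta}.
\end{proof}

Fix one of these $U$, and write
\[H'=X/U\le H,\qquad L=U/\Omega=D^k/H'\ge X^{k\eta},\qquad Y=U/D.\]
Then $XD^{2-k}U^{-2}=(H')^{1/k}/(YL^{1-1/k})$. It therefore suffices to prove, for some $\eta'>0$, that
\begin{equation}\label{goal}
I(U)\ll X^{-\eta'}YL^{1-1/k}.
\end{equation}
The mean value theorem, the Cauchy--Schwarz inequality and \eqref{Zmom} give
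\begin{equation}\label{Mmom}
\int_{-U}^U|M|^2\ll1+Y,\qquad\int_{-U}^U|M|^4\lesssim1+\frac U{D^2},\qquad I(U)\lesssim Y+U^{1/2}.
\end{equation}
In particular, \eqref{goal} holds when $D^2\le U$.

For finer estimates we split $[-U,U]$ according to the size of $M$. The set on which $|M|\le X^{-10}$ is negligible. Let $\cT$ be one of the $O(\log X)$ remaining sets on which $V<|M|\le2V$. Let $R$ be its measure, and put $I_\cT=V^2\int_\cT|Z|^2$.

\begin{lemma}\label{gen}
If $H\le X^{1-1/k-\epsilon}$, then \eqref{goal} holds.
\end{lemma}
\begin{proof}
The hypothesis gives $U^{k-1}/H'\ge X^{k\epsilon}$. As $Y^k=U^k/(H'L)$, we have
\begin{equation}\label{Y}
Y\ge X^\epsilon(U/L)^{1/k}.
\end{equation}
If $k=2$ or $L\ge U^{1/2}$, then $YL^{1-1/k}\ge X^\epsilon U^{1/2}$, and \eqref{Mmom} suffices. So assume that $k\ge3$ and $L<U^{1/2}<D$. Then $Y\ge X^\epsilon L^{1/k}\ge1$, and \eqref{Mmom} gives $V^2R\ll Y$ and $V^4R\lesssim1$.

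Suppose first that $L^2<U\le L^3$. By \eqref{Zset},
\[I_\cT\lesssim L+Y^{1/2}(L^{4/5}+U^{1/4}L^{1/5}).\]
The first term is at most $X^{-\epsilon}YL^{1-1/k}$. For the others, \eqref{Y} gives
\[Y^{1/2}L^{1-1/k}\ge X^{\epsilon/2}U^{1/(2k)}L^{1-3/(2k)}\ge X^{\epsilon/2}\max\{L^{5/6},U^{1/4}L^{1/4}\}.\]
Here the first lower bound in the maximum uses $U>L^2$ and $k\ge3$, and the second uses $U\le L^3$.

Otherwise $L^{j-1}<U\le L^j$ for some $j\ge4$, and $j$ is bounded in terms of $\eta$. H\"older's inequality and \eqref{Zmom} yield
\[I_\cT\lesssim V^2R^{1-1/j}L=(V^2R)^{1-2/j}(V^4R)^{1/j}L\lesssim Y^{1-2/j}L.\]
By \eqref{Y}, we have $Y^{2/j}\ge X^{2\epsilon/j}L^{2(j-2)/(jk)}\ge X^{2\epsilon/j}L^{1/k}$. This again gives \eqref{goal}.
\end{proof}

\begin{lemma}\label{condl}
Under the hypotheses of Theorem \ref{cond-thm}, the bound \eqref{goal} holds.
\end{lemma}
\begin{proof}
Now $U^k/H'\ge X^{k\epsilon}$, so $Y\ge X^\epsilon L^{-1/k}$. It is thus enough to show that
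\[I(U)\lesssim(1+Y)L^{1-2/k}.\]
We may assume that $D^2>U$. If $L\ge U^{1/2}$, then $|Z|^2\lesssim U^{1/3}\le L^{1-2/k}$, because $k\ge6$, and we are done by \eqref{Mmom}.

Suppose that $L<U^{1/2}$. By \eqref{Mmom}, we need only consider the set $\mathcal S$ on which $|Z|^2>L^{1-2/k}$. Choose $j$ with $L^{j-1}<U\le L^j$. Then \eqref{Zmom} gives
\[\int_{\mathcal S}|Z|^2\le L^{-(j-1)(1-2/k)}\int_{-U}^U|Z|^{2j}\lesssim LU^{2/k}.\]
By Lemma \ref{zeta}, we have $|M|^2\lesssim D^{-6/k}\le U^{-3/k}$. The contribution of $\mathcal S$ is therefore $\lesssim LU^{-1/k}\le L^{1-2/k}$.
\end{proof}

For the longer squarefree range, we apply the Guth--Maynard estimate to both factors.

\begin{lemma}\label{sq}
Let $k=2$ and $T=X^{11/26}$. If $D\ge T^{37/44}$ and $U=uT$ with $u\ge1$, then $I(U)\lesssim u^{6/5}T^{7/22}$.
\end{lemma}
\begin{proof}
Since $D^{6/5}\ge T$, Lemma \ref{LV} gives
\[R\ll V^{-2}(1+uT/D),\qquad R\lesssim V^{-2}+uV^{-4}D^{-2/5}.\]
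If the term $V^{-2}$ dominates in either estimate, then $V^2R\lesssim1$. In that case $I_\cT\lesssim U^{13/42}$, which suffices since $13/42<7/22$. We may thus assume that
\[V^2R\ll uT/D,\qquad V^2R^{1/2}\lesssim u^{1/2}D^{-1/5}.\]
Their geometric mean is $V^2R^{3/4}\lesssim u^{3/4}T^{1/2}D^{-3/5}$. The fourth moment of $Z$ gives
\[I_\cT\lesssim V^2(RU)^{1/2}\lesssim Q_0,\qquad Q_0=uT^{1/2}D^{-1/5}.\]
Also $L=uD^2T^{-15/11}$, so \eqref{Zset} gives $I_\cT\lesssim Q_1+Q_2+Q_3$, where
\[Q_1=u^{3/2}D^{9/5}T^{-15/11},\qquad Q_2=u^{31/20}DT^{-13/22},\qquad Q_3=u^{6/5}D^{-1/5}T^{21/44}.\]
Consequently
\[I_\cT\lesssim Q_0^{9/10}Q_1^{1/10}+Q_0^{5/6}Q_2^{1/6}+Q_3
\le u^{21/20}T^{69/220}+u^{131/120}T^{7/22}+u^{6/5}T^{17/55}.\]
Each term is at most $u^{6/5}T^{7/22}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{middle}]
Lemmata \ref{red}, \ref{gen} and \ref{condl} cover every case except
\[k=2,\qquad X^{0.49}\le H\le X^{15/26-\epsilon}.\]
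Note that $T^{37/44}=X^{37/104}$. If $D\le X^{37/104}$, then Lemma \ref{small} and \eqref{tail} give
\[\|E_{D,2D}\|^2\lesssim\frac HD+\frac{D^2}{X^{1/2}}+\frac{HD^2}X\le H^{1/2}X^{-\eta}+X^{11/52}+H^{1/2}X^{-\epsilon/2}.\]
This is acceptable, as $11/52<0.245$. If $D>X^{37/104}$, every $U$ in Lemma \ref{red} exceeds $T$. Lemma \ref{sq} then shows that
\[\|E_{D,2D}\|^2\lesssim1+\frac{H^2}X\Big(\frac X{HT}\Big)^{6/5}T^{7/22}=1+H^{1/2}\Big(\frac H{X^{15/26}}\Big)^{3/10}.\]
In both cases we have saved a fixed power of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avd} M. Avdeeva, \emph{Variance of $\mathcal B$-free integers in short intervals}, arXiv:1512.00149.

\bibitem{BR} A. Balog and I. Z. Ruzsa, \emph{On the exponential sum over $r$-free integers}, Acta Math. Hungar. \textbf{90} (2001), 219--230.

\bibitem{Bou} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. \textbf{30} (2017), 205--224.

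\bibitem{BGPVW} J. Br\"udern, A. Granville, A. Perelli, R. C. Vaughan and T. D. Wooley, \emph{On the exponential sum over $k$-free numbers}, Philos. Trans. Roy. Soc. London Ser. A \textbf{356} (1998), 739--761.

\bibitem{Doy} B. Doyle, \emph{Subconvexity of short $k$-free exponential sums}, arXiv:2608.16679.

\bibitem{Doy2} B. Doyle, \emph{Subconvexity of short $k$-free exponential sums in $\mathbb F_q[t]$}, arXiv:2608.30942.

\bibitem{GMR} O. Gorodetsky, A. Mangerel and B. Rodgers, \emph{Squarefrees are Gaussian in short intervals}, J. Reine Angew. Math. \textbf{795} (2023), 1--44.

\bibitem{GMRR} O. Gorodetsky, K. Matom\"aki, M. Radziwi\l\l\ and B. Rodgers, \emph{On the variance of squarefree integers in short intervals and arithmetic progressions}, Geom. Funct. Anal. \textbf{31} (2021), 111--149.

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

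\bibitem{Hall} R. R. Hall, \emph{Squarefree numbers on short intervals}, Mathematika \textbf{29} (1982), 7--17.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem{Keil} E. Keil, \emph{Moment estimates for exponential sums over $k$-free numbers}, Int. J. Number Theory \textbf{9} (2013), 607--619.

\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences.\ II}, Ann. Inst. Fourier \textbf{27} (1977), no.\ 2, 1--30.

\bibitem{Sun} Y.-C. Sun, \emph{On the Balog--Ruzsa theorem in short intervals}, arXiv:2204.13531.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
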